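\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{maina}{Theorem \ref{main} (a)}
\newtheorem*{mainb}{Theorem \ref{main} (b)}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{conv}[THM]{Convention}
\newtheorem{cons}[THM]{Construction}
\newtheorem{rmk}[THM]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\mathcal{F}^{s}}
\newcommand{\Fu}{\mathcal{F}^{u}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\w}{\widetilde}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Sb}{\overline{\Sigma}}

\begin{document}

\title[Branching in Dehn fillings of mapping tori]{Branching of foliations in Dehn fillings of pseudo-Anosov mapping tori: a short proof}
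\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a pseudo-Anosov mapping torus whose monodromy reverses a co-orientation of the stable foliation. Zhao associated taut foliations on a large family of its Dehn fillings to systems of arcs in the fiber. He proved that all of these foliations have at most one-sided branching, and that a suitable system of arcs gives an $\R$-covered one. The fillings therefore have left-orderable fundamental groups. We deduce both statements from a single observation about straight segments in the flat structure of the fiber, without Fried surgery, orbit spaces, or an analysis of weak stable and unstable leaves. We also construct the foliations directly, so that the theory of laminar branched surfaces is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

Our $3$-manifolds are connected and oriented, and their foliations are co-oriented and of class $C^0$.

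Taut foliations, orders on groups and Heegaard Floer homology are expected to be related as follows.

\begin{conj}[L-space conjecture, \cite{BGW13, Juh15}]
For a closed irreducible $3$-manifold, these three properties coincide: not being an L-space, having a left-orderable fundamental group, and carrying a taut foliation.
\end{conj}

A taut foliation gives an action of the fundamental group on the leaf space of the universal cover. If this space is a line, the foliation is called $\R$-covered and the group is left-orderable \cite{BRW05}. The group is also left-orderable if the leaf space branches in only one direction \cite{Zhao-one}. The difficulty in using these criteria is to determine the leaf space of a given foliation.

\subsection{Left-orderability and Dehn fillings of mapping tori}

We work in the following setting.

\begin{conv}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. Let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of $\Sigma$, with stable foliation $\Fs$ and unstable foliation $\Fu$. \emph{We assume throughout that $\Fs$ has a co-orientation which is reversed by $\varphi$.} The mapping torus is
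\[M=(\Sigma\times\R)\big/\big((z,t+1)\sim(\varphi(z),t)\big),\]
and the lines $\{z\}\times\R$ project to the orbits of the suspension flow $\psi$.
\end{conv}

\begin{conv}\label{slopes}
Write $\partial M=T_1\cup\dots\cup T_r$. The fiber meets $T_i$ in $c_i$ circles. The longitude $\lambda_i$ is one of them, with its boundary orientation. The meridian $\mu_i$ meets $\lambda_i$ once and crosses the fibers positively; one may take the canonical meridian of \cite{Rob01}. The class $a\mu_i+b\lambda_i$ has slope $\frac ab$. The orbits on $T_i$ through the boundary singularities of $\Fs$ form the \emph{degeneracy locus}, whose class we write as $p_i\mu_i+q_i\lambda_i$.

Let $J_i$ be the component of $\R P^1-\{\frac{p_i}{q_i+c_i},\frac{p_i}{q_i-c_i}\}$ that omits $\frac{p_i}{q_i}$. We fix $\s=(s_1,\dots,s_r)$ with $s_i\in J_i\cap(\Q\cup\{\infty\})$, and $M(\s)$ is the corresponding Dehn filling.
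\end{conv}

Roberts \cite{Rob01} produced taut foliations on fillings of fibered manifolds from branched surfaces made of fibers and product disks. In the present setting Zhao \cite{Zhao-fol, Zhao-LO} attaches the disks along an \emph{admissible system of arcs} $\alpha$ in $\Sigma$. The resulting branched surface gives an \emph{induced foliation} $\F_\alpha$ of $M$, which is capped off to a foliation $\F_\alpha(\s)$ of $M(\s)$. The definitions are recalled in Section~\ref{sec: arcs}.

\begin{THM}[Zhao \cite{Zhao-fol}, {\cite[Section 3]{Zhao-LO}}]\label{foliation}
Every admissible system of arcs $\alpha$ induces a foliation $\F_\alpha$ with boundary multislope $\s$, and $\F_\alpha(\s)$ is taut.
\end{THM}

Our purpose is to give a short proof of the main theorem of \cite{Zhao-LO}.

\begin{THM}[Zhao {\cite[Theorem 1.4]{Zhao-LO}}]\label{main}
Let $\varphi$ and $\s$ be as above.
\begin{enumerate}[label=\textnormal{(\alph*)}]
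\item For some admissible system of arcs $\alpha^*$, the foliation $\F_{\alpha^*}(\s)$ is $\R$-covered.
\item For every admissible system of arcs $\alpha$, the foliation $\F_\alpha(\s)$ is $\R$-covered or has one-sided branching.
\end{enumerate}
\end{THM}

The induced foliation involves choices, and our proof applies to all of them. Part (a) has the following consequence.

\begin{COR}[\cite{Zhao-LO}]\label{LO}
The group $\pi_1(M(\s))$ is left-orderable.
\end{COR}

For example, this covers every non-L-space surgery on the $(-2,3,2q+1)$-pretzel knots with $q\geqslant3$; see \cite{Zhao-LO} for this and other applications. For monodromies that preserve the co-orientation, see Zung \cite{Zung-LO}.

\subsection{The argument and earlier work}

The proof in \cite{Zhao-LO} passes to the pseudo-Anosov flow on $M(\s)$ given by Fried surgery, and follows chains of stable and unstable leaves in its orbit space. It studies a train track in each weak stable leaf or half-leaf. Part (b) needs a second, metric argument in the weak unstable leaves. The system $\alpha^*$ is assembled from prongs by a sequence of perturbations and smoothings.

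We stay in the universal cover of $M$, where the branched surface is a stack of floors joined by ramps. Take a straight segment $\sigma$ in the fiber that is parallel to neither invariant foliation. Seen from a very low floor, $\sigma$ is almost parallel to $\Fs$, and its sense is reversed from each floor to the next. The ramps over $\sigma$ therefore lead alternately up and down, and a leaf following $\sigma$ is confined to a few floors. This gives (b). Seen from a very high floor, $\sigma$ is almost parallel to $\Fu$, so the same observation gives (a) once the arcs are also transverse to $\Fu$. We obtain such arcs as a level set of a circle-valued function. The passage to $M(\s)$ uses only that its leaf space is an image of the leaf space of $M$.

Two ideas here come from \cite{Zhao-LO}: the alternation of the ramps, which appears there for stable leaves (Lemma 4.4), and the use of arcs transverse to both foliations. Viewing leaves as graphs over the space of orbits is a standard device; see for instance \cite{Zung-veering}. The circle-valued function comes from Tischler's perturbation of closed forms \cite{Tis70}.

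We also prove Theorem~\ref{foliation}, so no result of \cite{Zhao-fol, Zhao-LO} is assumed. Its original proof rests on Li's theory of laminar branched surfaces \cite{Li02, Li03}. Ours uses two elementary operations on foliations, for which see Gabai \cite{Gab92}, and the contraction principle. The idea of pushing a holonomy defect along the cusp directions is taken from \cite{Li02}. A different approach to realizing boundary slopes, through contact structures, is developed in \cite{MZ26}.

\subsection{Organization}

Section~\ref{sec: prelim} sets up flat coordinates and leaf spaces. Section~\ref{sec: arcs} defines the induced foliations and constructs $\alpha^*$. Theorem~\ref{main} is proved in Section~\ref{sec: branching}. Section~\ref{sec: existence} proves Theorem~\ref{foliation}, and a reader who accepts that theorem can omit it.

\section{Preliminaries}\label{sec: prelim}

\subsection{Conventions}\label{subsec: flat}

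We use the standard flat model of $\varphi$; see \cite{FM12} for background. Collapsing each boundary circle of $\Sigma$ to a point gives a closed surface $\Sb$ with a finite set $P$ of marked points. Let $Z$ be the union of $P$ and the interior singularities. The points of $\Sb-Z$, and their lifts to covers, are called \emph{regular}.

Since $\Fs$ is co-orientable, the transverse measures define oriented charts $(x,y)$ on $\Sb-Z$ that differ by translations. The leaves of $\Fs$ are the lines $x=\text{const}$, co-oriented by $dx$, and the leaves of $\Fu$ are the lines $y=\text{const}$. In these charts
\begin{equation}\label{derivative}
D\varphi=-\begin{pmatrix}\Lambda&0\\0&\Lambda^{-1}\end{pmatrix},\qquad\Lambda>1.
\end{equation}
We call $(0,1)$ \emph{north} and $(0,-1)$ \emph{south}. The words ``height'', ``up'' and ``down'' are reserved for the coordinate $t$. A straight segment of regular points is \emph{oblique} if it is parallel to neither axis.

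Each boundary circle of $\Sigma$ is the circle of rays issuing from a point of $P$, so every point of $\partial\Sigma$ has a direction in $\R^2$. The boundary singularities of $\Fs$ are the points with direction north or south. They cut $\partial\Sigma$ into \emph{boundary intervals}, along each of which the direction turns through the angle $\pi$.

\subsection{Branching of taut foliations}

A foliation $\mathcal G$ of a closed $3$-manifold $W$ is \emph{taut} if every leaf meets a closed transversal. Let $L$ be the leaf space of its lift to the universal cover $\w W$. By Novikov's theorem, a transversal in $\w W$ meets each leaf at most once. Hence $L$ is an oriented $1$-manifold, possibly non-Hausdorff, in which every open transversal embeds as an open interval \cite[Chapter 4]{Cal07}. We write $\ell<\ell'$ if a positively oriented embedded path in $L$ leads from $\ell$ to $\ell'$.

\begin{defn}
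The foliation $\mathcal G$ is \emph{$\R$-covered} if $L\cong\R$. It has \emph{one-sided branching} if $L\not\cong\R$ and either any two points of $L$ have a common lower bound, or any two have a common upper bound.
\end{defn}

\subsection{Foliations transverse to the suspension flow}

Write $\w M=\w\Sigma\times\R$ for the universal cover of $M$. Let $\F$ be a foliation of $M$ transverse to $\psi$. This means that every point has a product chart whose two factors are plaques and orbit segments. We co-orient $\F$ by $\psi$ and denote its lift to $\w M$ by $\w\F$.

Given a path $\sigma\colon[0,1]\to\w\Sigma$ and a height $t$, there is a unique maximal path in a leaf of $\w\F$ that starts at $(\sigma(0),t)$ and lies over $\sigma$. We call it the \emph{lift of $\sigma$ from height $t$}. It is \emph{complete} if it is defined on all of $[0,1]$.

A lift of bounded height is complete. Indeed, a bounded lift defined on $[0,u)$ accumulates at a point over $\sigma(u)$, and it continues along a plaque of a product chart at that point. Since lifts cannot cross, \emph{a lift that starts between two complete lifts is complete and stays between them}.

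Suppose that $\F$ meets each $T_i$ in circles of slope $s_i$. Capping them with meridian disks gives a foliation $\F(\s)$ of $M(\s)$.

\begin{LEM}\label{filling}
The foliation $\F(\s)$ is taut. If $L$ is its leaf space, there is a map $Q\colon\w M\to L$ such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $Q$ is constant on the leaves of $\w\F$;
\item $Q$ embeds each line $\{z\}\times\R$ as a positively oriented open interval;
\item every point of $L$ has the form $Q(z,t)$ with $z$ regular.
\end{enumerate}
\end{LEM}

\begin{proof}
The periodic points of $\varphi$ are dense \cite[Chapter 14]{FM12}, so every leaf of $\F$ meets a closed orbit of $\psi$. Every leaf of $\F(\s)$ contains a leaf of $\F$, so $\F(\s)$ is taut.

Put $W=M(\s)$. Lift the inclusion $M\to W$ to a map $\w M\to\w W$, and let $Q$ be its composite with $\w W\to L$. Then (1) is clear, and (2) holds because orbits are transversals. As $\pi_1(M)\to\pi_1(W)$ is onto, the image of $\w M$ is the full preimage of $M$ in $\w W$, and this preimage meets every leaf. So $Q$ is onto. A plaque of $\w\F$ projects to an open subset of $\w\Sigma$, which contains regular points. This gives (3).
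\end{proof}

\section{Admissible systems of arcs and their foliations}\label{sec: arcs}

\subsection{The induced foliations}

The objects in this subsection are those of \cite[Definition 3.1, Construction 3.5, Proposition 3.10]{Zhao-LO}. Arcs are smooth up to their endpoints.

\begin{defn}
A finite union $\alpha$ of disjoint, oriented, properly embedded arcs in $\Sigma$ is an \emph{admissible system of arcs} if
\begin{enumerate}[(i)]
\item $\alpha$ avoids the singularities of $\Fs$, and $dx>0$ on its unit tangent vectors;
\item $\partial\alpha\cap\varphi(\partial\alpha)=\emptyset$;
\item every boundary interval contains exactly one point of $\partial\alpha$.
\end{enumerate}
\end{defn}

\begin{cons}
Push $\alpha$ slightly to its right, that is, to the south, to get a parallel system $\alpha^+$ satisfying (i). Let $A$ be the union of the thin bands between $\alpha$ and $\alpha^+$. Choose a function $\rho\colon A\to[0,1]$ with $\rho^{-1}(0)=\alpha$ and $\rho^{-1}(1)=\alpha^+$, whose graph is tangent to $\Sigma\times\{0,1\}$ along its edges. The branched surface $B_\alpha\subseteq M$ is the union of the fiber $\Sigma\times\{0\}$ and the graph of $\rho$.
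\end{cons}

The preimage $\w B_\alpha\subseteq\w M$ consists of the \emph{floors} $\w\Sigma\times\{k\}$, $k\in\Z$, and of \emph{ramps}. The ramps in the \emph{$k$th layer} $\w\Sigma\times[k,k+1]$ lie over the lifts of the bands $\varphi^{-k}(A)$, with their lower edges over $\varphi^{-k}(\alpha)$.

We take a fibered neighborhood $N(B_\alpha)$ whose interval fibers lie in orbits of $\psi$, and whose collapsing map $N(B_\alpha)\to B_\alpha$ moves each point along its orbit. By compactness, the lifted collapsing map changes heights by at most some constant $D$. A lamination is \emph{fully carried} by $B_\alpha$ if it lies in $N(B_\alpha)$, is transverse to the interval fibers, and meets each of them.

\begin{defn}\label{induced}
A foliation $\F_\alpha$ of $M$ is \emph{induced by $\alpha$ with boundary multislope $\s$} if it is transverse to $\psi$, contains a lamination $\Ll_\alpha$ fully carried by $B_\alpha$, and meets each $T_i$ in circles of slope $s_i$.
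\end{defn}

\subsection{Arcs in a prescribed direction}

\begin{LEM}\label{direction}
Let $\xi\in\R^2-\{0\}$ and $\epsilon>0$. There is a finite union of disjoint, oriented, properly embedded arcs in $\Sigma$, avoiding the interior singularities, whose tangent vectors make an angle less than $\epsilon$ with $\xi$, and whose initial and terminal points are exactly the points of $\partial\Sigma$ with directions $\xi$ and $-\xi$ respectively.
\end{LEM}

\begin{proof}
Let $\eta$ be a constant $1$-form with kernel $\R\xi$. Represent a basis of $H^1(\Sb,Z;\R)$ by closed forms that vanish near $Z$, and add a small linear combination of them to $\eta$. The resulting closed form $\eta'$ equals $\eta$ near $Z$, has no zeros on $\Sb-Z$, and has kernel within angle $\epsilon$ of $\R\xi$. Its class can be any class sufficiently close to $[\eta]$.

A basis of $H_1(\Sb,Z;\Z)$ is given by a basis of $H_1(\Sb,P;\Z)$ together with one path from $P$ to each point of $Z-P$. Choose $\eta'$ to have rational periods on the former and irrational periods on the latter. Integrating a suitable integer multiple of $\eta'$ gives a function $\theta\colon\Sb\to\R/\Z$ that is zero on $P$ and nonzero at each point of $Z-P$.

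The compact set $\theta^{-1}(0)$ is a $1$-manifold away from $P$. Near $P$ it consists of the rays with directions $\pm\xi$. It therefore defines a properly embedded $1$-manifold in $\Sigma$. Orient it by the tangent direction close to $\xi$, and discard its closed components.
\end{proof}

\begin{COR}\label{diagonal}
There is an admissible system of arcs $\alpha^*$ with $dy>0$ on its unit tangent vectors.
\end{COR}

\begin{proof}
Apply Lemma~\ref{direction} with $\xi=(1,1)$ and $\epsilon=\frac\pi4$, so that $dx>0$ and $dy>0$ along the arcs. Each boundary interval contains exactly one point with direction $\pm\xi$, which gives (iii). By \eqref{derivative}, $D\varphi(\xi)$ is not parallel to $\xi$, which gives (ii).
\end{proof}

\section{Branching of the induced foliations}\label{sec: branching}

Fix an admissible system $\alpha$ and a foliation $\F_\alpha\supseteq\Ll_\alpha$ as in Definition~\ref{induced}. Lifts are taken in $\w\F_\alpha$.

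\subsection{Lifting an oblique segment}

\begin{prop}\label{key}
Let $\sigma$ be an oblique segment in $\w\Sigma$. For all $t\ll0$, the lift of $\sigma$ from height $t$ is complete, and its height stays within $4D+4$ of $t$. If $\alpha=\alpha^*$, the same holds for all $t\gg0$.
\end{prop}

\begin{proof}
Let $(a,b)$ be the direction of $\sigma$, so that $ab\ne0$. Project $\sigma$ to $\Sigma$. By \eqref{derivative}, the segment $\varphi^k(\sigma)$ has direction
\[\xi_k=(-1)^k(\Lambda^ka,\Lambda^{-k}b).\]

Consider a path in $\w B_\alpha$ lying over $\sigma$. To ascend through the $k$th layer it must run along a ramp, starting from the lower edge. Then $\varphi^k(\sigma)$ enters $A$ through $\alpha$. As $A$ lies to the right of $\alpha$, this is impossible if $\xi_k$ points strictly to the left of every tangent vector of $\alpha$. Likewise, descending through the $k$th layer requires $\varphi^k(\sigma)$ to leave $A$ through $\alpha$. This is impossible if $\xi_k$ points strictly to the right of every tangent vector of $\alpha$.

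As $k\to-\infty$, the direction of $(-1)^k\xi_k$ converges to $(0,1)$ or to $(0,-1)$. On the unit tangent vectors of $\alpha$, the function $dx$ has a positive lower bound. So for $k\ll0$ the vector $\xi_k$ points to the same side of $\alpha$ everywhere, and this side alternates with $k$. Hence, of any two consecutive low layers, one cannot be ascended and the other cannot be descended; see Figure~\ref{fig}. It follows that a path in $\w B_\alpha$ over $\sigma$ that starts sufficiently low stays within $3$ of its initial height.

A lift of $\sigma$ that starts in $\w\Ll_\alpha$ remains there, and it collapses to a path in $\w B_\alpha$ over $\sigma$. If it starts sufficiently low, it therefore stays within $2D+3$ of its initial height, and so it is complete. Since $\Ll_\alpha$ is fully carried, the line $\{\sigma(0)\}\times\R$ meets $\w\Ll_\alpha$ within $D$ of every integer height. So for $t\ll0$, the lift from height $t$ is trapped between two complete lifts that start within $2D+1$ of $t$. This proves the first assertion.

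As $k\to+\infty$, the direction of $(-1)^k\xi_k$ converges to $(1,0)$ or to $(-1,0)$. If $\alpha=\alpha^*$, then $dy$ has a positive lower bound on the unit tangent vectors of $\alpha$, and the same argument applies to the high layers.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.65]
\foreach \k in {0,1,2,3} \draw (0,\k)--(8,\k);
\foreach \x in {1,4.2,6.6} \draw (\x,0) to[out=0,in=180] (\x+0.8,1);
\foreach \x in {2.2,5.4} \draw (\x,2) to[out=0,in=180] (\x+0.8,1);
\foreach \x in {0.6,3.6} \draw (\x,2) to[out=0,in=180] (\x+0.8,3);
\draw[->] (0,-0.7)--(8,-0.7) node[right] {$\sigma$};
\node[left] at (0,0) {$k$};
\node[left] at (0,1) {$k+1$};
\node[left] at (0,2) {$k+2$};
\node[left] at (0,3) {$k+3$};
\end{tikzpicture}
\caption{The floors and ramps over an oblique segment, for $k\ll0$.}\label{fig}
\end{figure}

\begin{rmk}
Smoothness of $\alpha$ is only a convenience here. If the edges of $A$ are merely topologically transverse to $\Fs$, run the argument with a smooth transverse arc through the middle of each band. A segment that crosses the band crosses this arc in the same sense.
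\end{rmk}

\subsection{The leaf space}

Let $L$ be the leaf space of $\F_\alpha(\s)$, and let $Q$ be the map of Lemma~\ref{filling}. The regular part of $\w\Sigma$ is connected and locally Euclidean, so any two regular points $z,z'$ are joined by a path $\sigma$ made of finitely many oblique segments. Applying Proposition~\ref{key} to these segments in turn gives a constant $C$, depending on $\sigma$, such that
\begin{equation}\label{transport}
\text{the lift of $\sigma$ from $(z,t)$ is complete and ends at $(z',t')$ with $|t'-t|\leqslant C$.}
\end{equation}
This holds for all $t\ll0$, and also for all $t\gg0$ if $\alpha=\alpha^*$.

\begin{maina}
The foliation $\F_{\alpha^*}(\s)$ is $\R$-covered.
\end{maina}

\begin{proof}
Fix a regular point $z$. Any point of $L$ is $Q(z',u')$ for some regular $z'$. Join $z$ to $z'$ by a path $\sigma$ as above. By \eqref{transport}, $\sigma$ has a complete lift ending below $(z',u')$ and another ending above it. The lift of the reversed path from $(z',u')$ is trapped between these two, so it reaches the line $\{z\}\times\R$. Thus $Q(\{z\}\times\R)=L$, and $L\cong\R$ by Lemma~\ref{filling} (2).
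\end{proof}

\begin{mainb}
For every admissible $\alpha$, the foliation $\F_\alpha(\s)$ is $\R$-covered or has one-sided branching.
\end{mainb}

\begin{proof}
Take two points $Q(z,u)$ and $Q(z',u')$ of $L$, with $z$ and $z'$ regular. In \eqref{transport}, choose $t$ so negative that $t<u$ and $t+C<u'$. Then $Q(z,t)=Q(z',t')$ is a common lower bound for the two points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LO}]
The group acts on the leaf space $L\cong\R$ of $\F_{\alpha^*}(\s)$ by orientation-preserving homeomorphisms. The action is nontrivial, since a closed transversal moves a leaf. A closed tautly foliated manifold is irreducible or is $S^2\times S^1$ \cite[Chapter 4]{Cal07}. In the second case the group is $\Z$. In the first case we apply \cite[Theorem 1.1]{BRW05}: the fundamental group of a compact orientable irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group, such as $\mathrm{Homeo}_+(\R)$.
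\end{proof}

\section{Producing the induced foliations}\label{sec: existence}

We now prove Theorem~\ref{foliation}. Tautness was shown in Lemma~\ref{filling}, so the task is to construct a foliation as in Definition~\ref{induced}. We tilt the fibration across the bands, and then shear it so that the boundary leaves close up with the required slopes. Put $I=[-\frac12,\frac12]$.

\subsection{Tilting and shearing the fibration}

\begin{cons}\label{tilt}
Let $f$ be the homeomorphism of $[0,1]$ given by
\[f(t)=2t\ \text{ on }[0,\tfrac14],\qquad f(t)=t+\tfrac14\ \text{ on }[\tfrac14,\tfrac12],\qquad f(t)=\tfrac{1+t}2\ \text{ on }[\tfrac12,1].\]
Foliate $\Sigma\times[0,1]$ by level surfaces outside $A$, and over $A$ by the graphs $G_t$ of the functions $(1-\rho)t+\rho f(t)$ for $t\in[0,1]$. This descends to a foliation $\F_0$ of $M$ transverse to $\psi$. The compact surface
\[S=\big((\Sigma-A)\times\{\tfrac12\}\big)\cup G_{1/4}\cup G_{1/2}\]
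is contained in finitely many leaves of $\F_0$.
\end{cons}

A northward path crosses $A$ from $\alpha^+$ to $\alpha$, and it crosses $\varphi(A)$ from $\varphi(\alpha)$ to $\varphi(\alpha^+)$. For its lifts to $\F_0$ in $\Sigma\times I$, a crossing of $A$ halves the positive heights, and a crossing of $\varphi(A)$ halves the negative heights.

Apply Lemma~\ref{direction} with $\xi=(0,1)$. Take $\epsilon$ so small that the resulting arcs $\gamma$ cross the edges of $A$ and $\varphi(A)$ in the same sense as northward paths do. Every boundary singularity of $\Fs$ is an endpoint of exactly one such arc. The lifts of $\gamma$ from the heights in $I$ sweep out a rectangle $R_\gamma\subseteq\gamma\times I$. The lift from height $t$ ends at a height $H_\gamma(t)$, where $H_\gamma\colon I\to I$ is linear on each half of $I$, fixes $0$, and has slopes in $(0,1]$. The interiors of these rectangles in $M$ are disjoint from each other and from $S$.

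\begin{cons}\label{shear}
For each $\gamma$ let $g_\gamma$ be an increasing homeomorphism of $I$, to be chosen below. Cut $M$ along $R_\gamma$. Reglue it along orbits so that the lift from height $t$ on the left side is matched with the lift from height $g_\gamma(t)$ on the right side. This is a \emph{suspension change} \cite[Section 2]{Gab92}.

The gluing preserves orbits and fixes the top and bottom edges of $R_\gamma$. So we get a foliation $\F_1$ of $M$ that is transverse to $\psi$ and still contains $S$ in finitely many leaves. On $\partial M$, the effect is to insert the holonomy $g_\gamma$ across $\{\gamma(0)\}\times I$, and the holonomy $H_\gamma g_\gamma H_\gamma^{-1}$ across $\{\gamma(1)\}\times H_\gamma(I)$.
\end{cons}

\subsection{Closing up the boundary leaves}

\begin{prop}\label{closing}
The maps $g_\gamma$ can be chosen so that $\F_1$ meets each $T_i$ in circles of slope $s_i$.
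\end{prop}

\begin{proof}
We choose the $g_\gamma$ so that the boundary foliation has an explicit transverse measure.

\emph{Weights.} In the universal cover of $T_i$, number the orbits through the boundary singularities of $\Fs$ consecutively in the direction of $\lambda_i$. The class $\lambda_i$ advances by $p_i$ of these orbits and does not rise. The class $\mu_i$ rises by $c_i$, and $p_i\mu_i+q_i\lambda_i$ does not advance. So $a\mu_i+b\lambda_i$ rises by $ac_i$ and advances by $bp_i-aq_i$. The ratio
\[\frac{ac_i}{bp_i-aq_i}\]
is a M\"obius function of $\frac ab$ that takes $\frac{p_i}{q_i\pm c_i}$ to $\pm1$ and $\frac{p_i}{q_i}$ to $\infty$. Its value $m_i$ at $s_i$ therefore lies in $(-1,1)$. Choose $h\in(0,1)$ with $|m_i|(1+h)<1-h$ for all $i$.

Orient each boundary interval from its south endpoint to its north endpoint. The map $\varphi$ permutes these intervals and reverses their orientations. For an interval $e$ on $T_i$ put
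\[w(e)=\tfrac12\big((1-h)\mp m_i(1+h)\big)>0,\]
with the upper sign if $e$ points in the direction of $\lambda_i$ and the lower sign otherwise. Then $w(e)+w(\varphi^{-1}e)=1-h$.

\emph{Measures.} Given $e$, let $\gamma$ be the arc that ends at the initial point of $e$, and put $H_e=H_\gamma$. Two boundary intervals end at $\gamma(0)$; let $e'$ be the one on the same side of $\gamma$ as $e$. We look for probability measures $\omega_e$ on $I$, and measures $\nu_e$ of mass $h$, such that
\begin{align}
\nu_e&=h\Big(|H_e(I)|\,(H_e)_*\omega_{e'}+dt|_{I-H_e(I)}\Big),\label{nu}\\
\omega_e&=(\tfrac12)_*\nu_e+4w(e)\,dt|_{[1/4,\,1/2]}+4w(\varphi^{-1}e)\,dt|_{[-1/2,\,-1/4]}.\label{omega}
\end{align}
Here $|\cdot|$ is length and $(\frac12)_*$ is push-forward by $t\mapsto t/2$.

Substituting \eqref{nu} into \eqref{omega} defines a self-map of the space of tuples $(\omega_e)$ of absolutely continuous probability measures. It contracts the maximum of the total variation distances by the factor $h$, so it has a fixed point. Each $\omega_e$ has positive density outside $\frac12H_e(I)$, and on $\frac12H_e(I)$ it is a positive multiple of $(\frac12H_e)_*\omega_{e'}$. By induction on $n$, every $\omega_e$ has positive density almost everywhere outside $2^{-n}I$. So all these measures have full support and no atoms.

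Let $g_\gamma$ be the increasing homeomorphism of $I$ that carries $\omega_e$ to $\omega_{\bar e}$, where $e$ and $\bar e$ are the intervals ending at $\gamma(0)$ on the left and on the right of $\gamma$.

\emph{Invariance.} The orbits through the boundary singularities $v$ are tiled by the \emph{windows} $\{v\}\times I$. On the side facing $e$, give the window at the initial point of $e$ the measure $\nu_e$, and give the window at its terminal point the measure $\omega_e$.

The interval $e$ crosses $A$ once and $\varphi(A)$ once. So the holonomy along $e$ maps the initial window onto the middle half of the terminal window by $t\mapsto t/2$. The top quarter of the terminal window is reached by a translation from the heights $[\frac12,\frac34]$ over the initial point of $e$. These heights form the bottom quarter of the terminal window of $\varphi(e)$, and both quarters carry uniform mass $w(e)$. By \eqref{omega}, the holonomy between consecutive singular orbits thus preserves the measures. The holonomy inserted at $\gamma(0)$ preserves them by the choice of $g_\gamma$. The holonomy inserted at $\gamma(1)$ then preserves them by \eqref{nu}.

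\emph{The slope.} On the universal cover of $T_i$ the measure integrates to a function $F$. It is strictly increasing along orbits, its level sets are the leaves, and each deck transformation changes it by a constant. Let $F(n,k)$ be its value at height $k+\frac12$ on the $n$th singular orbit.

Two consecutive windows on an orbit have masses $1$ and $h$. At a fixed half-integer height, $F$ increases by $w(e)$ from the initial to the terminal point of the corresponding interval $e$, and adjacent intervals point in opposite directions. Hence
\[F(n,k+2)-F(n,k)=1+h,\qquad F(n+2,k)-F(n,k)=-m_i(1+h).\]
The primitive class of slope $s_i$ rises $m_i$ times as much as it advances. Applying these formulas to twice this class shows that the class changes $F$ by zero. So it preserves every leaf, and the leaves in $T_i$ are circles of slope $s_i$.
\end{proof}

\subsection{Splitting open along $S$}

\begin{proof}[Proof of Theorem~\ref{foliation}]
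Take $\F_1$ as in Proposition~\ref{closing}. Perform a Denjoy blow-up \cite[Section 2]{Gab92} on the finitely many leaves that meet $S$: replace each such leaf $\ell$ by $\ell\times[0,1]$, with the product foliation and with the intervals inserted along orbits. The result is a foliation $\F_\alpha$ of $M$ that is transverse to $\psi$ and still meets each $T_i$ in circles of slope $s_i$. Deleting the open sets $\ell\times(0,1)$ leaves a lamination $\Ll_\alpha$.

The surface $S$ cuts the orbits into segments of two kinds: those that contain an integer height, and those that run from $G_{1/4}$ to $G_{1/2}$. Collapse a segment of the first kind to its point on the fiber, and a segment of the second kind over $z\in A$ to $(z,\rho(z))$. After an isotopy along orbits, this exhibits the closure of $M-(S\times[0,1])$ as $N(B_\alpha)$, with horizontal boundary $S\times\{0,1\}$. The lamination $\Ll_\alpha$ lies in this neighborhood and contains its horizontal boundary, so it meets every interval fiber. Thus $\Ll_\alpha$ is fully carried by $B_\alpha$, and $\F_\alpha$ is induced by $\alpha$.
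\end{proof}

\end{document}
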